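# A short proof of Wang's theorem on irrationally elliptic closed geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that a bumpy, non-negatively curved Finsler metric on a compact simply connected manifold with rational cohomology $\mathbb Q[u]/(u^{n+1})$, $\deg u=d$ even, has two irrationally elliptic closed geodesics if it has exactly $dn(n+1)/2$ prime closed geodesics. We deduce this directly from Bott's formula, the Morse inequalities and the Poincaré series of the loop space. The count reduces to telescoping the Morse inequalities up to an odd degree where their slack is smallest.

## 1. The theorem

Let $(M,F)$ be a compact simply connected Finsler manifold with $H^*(M;\mathbb Q)\cong\mathbb Q[u]/(u^{n+1})$, where $n\ge1$ and $d=\deg u\ge 2$ is even. Put
$$\nu=dn-1=\dim M-1,\qquad D=d(n+1)-2,\qquad \kappa=\frac{dn(n+1)}2 .$$
Then $\nu$ is odd, $D$ is even, and $D>\nu$.

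Closed geodesics are counted up to translation of the parameter. For a closed geodesic $c$, let $c^m$ be its $m$-th iterate, $\operatorname{ind}(c)$ its Morse index, and $P_c\in\mathrm{Sp}(2\nu,\mathbb R)$ its linearized Poincaré map. The metric is *bumpy* if no $P_c$ has a root of unity as an eigenvalue. The geodesic $c$ is *irrationally elliptic* if $P_c$ is symplectically conjugate to a direct sum of $\nu$ plane rotations through irrational multiples of $\pi$.

**Theorem.** *Suppose that $F$ is bumpy, has flag curvature $K\ge0$, and has exactly $q<\infty$ prime closed geodesics. Then $q\ge\kappa$. If $q=\kappa$, then at least two of the prime closed geodesics are irrationally elliptic.*

### Previous work

The bound $q\ge\kappa$ is due to Duan, Long and Wang [DLW], and the Katok examples attain it [Z]. The second assertion is the main theorem of Wang [W, Theorem 1.2]. It is stated there for irreversible metrics, an assumption we do not need. For $S^2$, a stronger result was proved by Long and Wang [LW].

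The proof in [W] uses:

- the enhanced form [DLW] of the common index jump theorem of Long and Zhu [LZ];
- a refinement that produces a second, mirror-image index jump;
- Rademacher's mean index identity;
- explicit sums of Betti numbers;
- Long's normal forms and their splitting numbers [L].

There are closely related results for Reeb flows. Ginzburg, Gürel and Macarini [GGM] extended the lower bound to prequantization bundles. Abreu and Macarini [AM] showed, in greater generality, that the bound is attained exactly when all indices have the same parity. Their proof also uses the mean index (resonance) identity. Çineli, Ginzburg and Gürel [CGG, Theorem D] used Floer theory to find two irrationally elliptic orbits for every dynamically convex Reeb flow with finitely many prime orbits on the standard contact sphere.

### What is new

The contribution of this note is a simpler proof. Earlier arguments count *all* iterates up to a large degree $N$, and they need the mean index identity to evaluate that count. In [DLW] and [W] this yields half of the geodesics, and a second index jump yields the other half.

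We compare only a window of degrees $[N-y,N+y]$ with the degrees $[1,y]$. We choose $y$ **to minimize the slack in the Morse inequalities among odd degrees $\ge\nu$**. With this choice the boundary terms of two telescoping sums have the right sign, and a single $N$ yields all $\kappa$ geodesics. To my knowledge this argument is new.

The mean index identity, the second jump and the Betti sums are no longer needed. Neither are normal forms, because Bott's bound on the jumps of his index function gives diagonalizability directly. What remains of the index jump theorem is one application of Dirichlet's approximation theorem, which we carry out in full. No result from the papers discussed above is assumed.

## 2. Three classical facts

Besides the second variation formula, we use the following facts about closed geodesics. They also underlie [W].

**(A) Bott's formula** ([B]; see also [BTZ], and [R2] for Finsler metrics). For each closed geodesic $c$ there is an even function $I:\mathbb R/\mathbb Z\to\mathbb Z_{\ge0}$ such that
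$$\operatorname{ind}(c^m)=\sum_{k=0}^{m-1}I(k/m)\qquad(m\ge1).$$
It is constant near every $x$ for which $e^{2\pi ix}$ is not an eigenvalue of $P_c$, and its one-sided limits satisfy
$$|I(x+)-I(x-)|\le\dim_{\mathbb C}\ker(P_c-e^{2\pi ix}).$$
Here $I(x)$ is the index of the index form on complex normal fields with $V(t+1)=e^{2\pi ix}V(t)$. The right side of the inequality is the nullity of that form.

**(B) Morse inequalities** ([R1], [R2]). Call an iterate $c^m$, $m\ge1$, of a prime closed geodesic $c$ *good* if $\operatorname{ind}(c^m)\equiv\operatorname{ind}(c)\pmod 2$. Let $M_p$ be the number of good closed geodesics of index $p$. Let
$$b_p=\dim H_p(\Lambda M/S^1,\Lambda^0M/S^1;\mathbb Q),$$
where $\Lambda M$ is the free loop space and $\Lambda^0M$ is the set of constant loops. If $F$ is bumpy and every $M_p$ is finite, then there are integers $Q_p\ge0$, with $Q_{-1}=0$, such that
$$M_p-b_p=Q_p+Q_{p-1}\qquad(p\ge0).\tag{1}$$
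Thus $Q_p$ is the slack in the $p$-th alternating Morse inequality.

**(C) The Poincaré series** ([R1, Theorem 2.4]; see also [H]).
$$\sum_{p\ge0} b_pt^p=t^{d-1}\Big(\frac1{1-t^2}+\frac{t^D}{1-t^D}\Big)\frac{1-t^{dn}}{1-t^d}.$$

Since $d-1=D-\nu$, this series equals $\beta(t)\,t^D/(1-t^D)$, where
$$\beta(t)=\sum_{p\in\mathbb Z}\beta_pt^p=t^{-\nu}\,(1+t^2+\dots+t^D)\,(1+t^d+\dots+t^{(n-1)d}).$$
This is the form in which the series appears in [GGM]. Both polynomial factors are palindromic, and their degrees add up to $2\nu$. Hence $\beta_p=0$ unless $p$ is odd and $|p|\le\nu$, and
$$\beta_{-p}=\beta_p,\qquad \beta_{\pm\nu}=1,\qquad \sum_p\beta_p=(D/2+1)\,n=\kappa .$$

We have $b_p=\sum_{k\ge1}\beta_{p-kD}$. The sequence $h_p=\sum_{k\in\mathbb Z}\beta_{p-kD}$ is even and $D$-periodic. Because $D>\nu$, it equals $b_p+\beta_p$ for $p\ge0$. So if $D$ divides $N$ and $N+p>\nu$, then $b_{N+p}=h_{N+p}=h_{|p|}$, that is,
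$$b_{N+p}=b_{|p|}+\beta_p.\tag{2}$$

## 3. Two lemmas

From now on $F$ satisfies the hypotheses of the Theorem. Write $\{x\}=x-\lfloor x\rfloor$.

In the first lemma, part (a) is Synge's argument, as in [DLW], and part (b) is the non-degenerate case of Long's iteration formula [L]. The idea of detecting ellipticity from the jumps of $I$, used in (c), appears in [BTZ].

**Lemma 1.** *Let $c$ be a closed geodesic.*

*(a) $\operatorname{ind}(c)\ge1$.*

*(b) There are a real number $\alpha>0$, an integer $0\le r\le\nu$ and irrational numbers $\theta_1,\dots,\theta_r$ such that*
$$\operatorname{ind}(c^m)=m\alpha+\sum_{j=1}^r\big(1-2\{m\theta_j\}\big)\qquad(m\ge1).\tag{3}$$
*The parity of $\operatorname{ind}(c^m)$ depends only on the parity of $m$.*

*(c) These data can be chosen so that $r=\nu$ only if $c$ is irrationally elliptic.*

*Proof.* (a) Use the inner product and covariant derivative along $c$ with reference vector $\dot c$. On normal fields the index form is (see [BCS])
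$$H(V,V)=\int_0^1\big(|\nabla V|^2-K(\dot c,V)\,|\dot c|^2|V|^2\big)\,dt .$$
Since $M$ is orientable, parallel transport around $c$ acts on $\dot c(0)^\perp$ as an element of $SO(\nu)$. Since $\nu$ is odd, it fixes a nonzero vector. This gives a periodic parallel normal field $V\ne0$, and $H(V,V)\le0$. If $\operatorname{ind}(c)=0$, then $H$ is positive semidefinite, so $V$ lies in its kernel. Then $V$ is a periodic Jacobi field and $1$ is an eigenvalue of $P_c$, contrary to bumpiness.

(b) By bumpiness, $I$ is constant near each rational point. Let $\theta_1,\dots,\theta_r\in(0,1)$ be the points where $I$ jumps down, each point $\theta$ being listed $I(\theta-)-I(\theta+)$ times. They are irrational. Since $I$ is even, its upward jumps occur at the points $1-\theta_j$, with the same multiplicities. So for rational $x\in[0,1)$,
$$I(x)=I(0)+\#\{j:1-\theta_j<x\}-\#\{j:\theta_j<x\}.$$
Of the points $k/m$ with $0\le k<m$, exactly $\lfloor m\theta_j\rfloor$ exceed $1-\theta_j$, and exactly $m-1-\lfloor m\theta_j\rfloor$ exceed $\theta_j$. Bott's formula therefore gives
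$$\operatorname{ind}(c^m)=m\,(I(0)-r)+\sum_{j=1}^r\big(2\lfloor m\theta_j\rfloor+1\big).$$
This proves the parity statement, and it proves (3) with $\alpha=I(0)-r+2\sum_j\theta_j$.

Next, $\alpha=\lim_m\operatorname{ind}(c^m)/m=\int_0^1I$. This is positive because $I\ge0$ everywhere and $I=\operatorname{ind}(c)\ge1$ near $0$. Finally, adding the sizes of all the jumps gives
$$2r\le\sum_{|z|=1}\dim_{\mathbb C}\ker(P_c-z)\le2\nu .$$

(c) If $r=\nu$, the last display shows that $P_c$ is diagonalizable over $\mathbb C$ with all eigenvalues on the unit circle. So $P_c$ lies in a compact subgroup of $\mathrm{Sp}(2\nu,\mathbb R)$, and every such subgroup is conjugate into $U(\nu)$. By the spectral theorem for unitary matrices, $P_c$ is symplectically conjugate to a direct sum of plane rotations. The angles are irrational multiples of $\pi$ by bumpiness. ∎

Write $\alpha_c$, $r_c$, $\theta_{c,j}$ for these data. By (3),
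$$|\operatorname{ind}(c^m)-m\alpha_c|\le r_c\le\nu.\tag{4}$$
Since $q<\infty$ and $\alpha_c>0$, every $M_p$ is finite, so (1) applies. By Lemma 1(a) we have $M_0=0$, and hence
$$Q_0=0.\tag{5}$$

The second lemma says that the numbers $M_p$ satisfy an analogue of (2). It is the simplest case of index recurrence ([LZ], [DLW], [GG]).

**Lemma 2.** *Let $y\ge1$ be an integer. There are a multiple $N>2y$ of $D$ and even integers $m_c>0$, one for each prime closed geodesic $c$, such that*
$$|\operatorname{ind}(c^{m_c})-N|\le r_c\tag{6}$$
*and*
$$M_{N+p}=M_{|p|}+e_p\qquad(0<|p|\le y).\tag{7}$$
*Here $e_p$ is the number of prime $c$ for which $c^{m_c}$ is good and has index $N+p$.*

*Proof.* Fix an integer $L$ with $L\alpha_c>y+\nu+1$ for all prime $c$. By Dirichlet's simultaneous approximation theorem, there is a sequence of multiples $N\to\infty$ of $D$ along which the finitely many numbers $N/(2\alpha_c)$ and $N\theta_{c,j}/\alpha_c$ all tend to $0$ modulo $1$. Let $m_c$ be the even integer nearest to $N/\alpha_c$. Then $m_c-N/\alpha_c\to0$, so
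$$m_c\alpha_c-N\to0,\qquad m_c\theta_{c,j}\to0\pmod 1 .$$

On $\mathbb R\setminus\mathbb Z$ the function $1-2\{x\}$ is continuous, odd and $1$-periodic. So (3) gives $\operatorname{ind}(c^{m_c\pm l})-N\to\pm\operatorname{ind}(c^l)$ for each fixed $l\ge1$. A convergent sequence of integers is eventually constant. We may therefore fix $N>2y$ such that every prime $c$ satisfies $m_c>L$, $|m_c\alpha_c-N|<1$, and
$$\operatorname{ind}(c^{m_c\pm l})=N\pm\operatorname{ind}(c^l)\qquad(1\le l\le L).$$

By (4), the integer $|\operatorname{ind}(c^{m_c})-N|$ is less than $r_c+1$. This is (6).

By (4) and the choice of $L$, we have $\operatorname{ind}(c^l)>y$ when $l>L$, and $|\operatorname{ind}(c^m)-N|>y$ when $|m-m_c|>L$. Hence, for $1\le p\le y$, the iterates $c^m$ with $m\ne m_c$ and index $N\pm p$ are exactly the $c^{m_c\pm l}$ with $\operatorname{ind}(c^l)=p$. Since $N$ is even, such an iterate is good if and only if $c^l$ is good. This proves (7). ∎

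## 4. Proof of the Theorem

**Among the odd integers $y\ge\nu$, choose one for which $Q_y$ is smallest.** This is possible because the $Q_y$ are non-negative integers. Apply Lemma 2 to this $y$. The integers $N+y$ and $N-1$ are odd and at least $\nu$, so
$$Q_{N+y}\ge Q_y,\qquad Q_{N-1}\ge Q_y.\tag{8}$$

For $0<|p|\le y$ we have $N+p>y\ge\nu$, so (2) holds. Subtracting (2) from (7) and using (1), we get
$$e_p-\beta_p=(Q_{N+p}+Q_{N+p-1})-(Q_{|p|}+Q_{|p|-1})\qquad(0<|p|\le y).\tag{9}$$
The alternating sums of (9) telescope. Since $y$ is odd,
$$\begin{aligned}
\sum_{p=1}^y(-1)^{p+1}(e_p-\beta_p)&=(Q_N+Q_{N+y})-(Q_0+Q_y),\\
\sum_{p=1}^y(-1)^{p+1}(e_{-p}-\beta_{-p})&=(Q_{N-1}+Q_{N-y-1})-(Q_0+Q_y).
\end{aligned}$$
Both right sides are non-negative, by (5) and (8). Add the two lines, and recall that $\beta$ is supported in the odd degrees of $[-\nu,\nu]\subset[-y,y]$. Since each prime closed geodesic contributes to at most one $e_p$, we obtain
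$$q\ \ge\ \sum_{p\text{ odd}}e_p\ \ge\ \sum_{0<|p|\le y}(-1)^{p+1}e_p\ \ge\ \sum_p\beta_p\ =\ \kappa .$$
This is the first assertion.

Now suppose that $q=\kappa$. Then $\sum_{p\text{ odd}}e_p=q$, so for every prime $c$ the iterate $c^{m_c}$ is good and has odd index. Thus $\operatorname{ind}(c)$ and $\operatorname{ind}(c^{m_c})$ are both odd. Since $m_c$ is even, Lemma 1(b) shows that every iterate of $c$ has odd index.

Hence $M_p=0$ for all even $p$, and (1) forces $Q_p=Q_{p-1}=0$ for all even $p$. So every $Q_p$ vanishes, and (9) gives
$$e_{\nu}=\beta_\nu=1,\qquad e_{-\nu}=\beta_{-\nu}=1 .$$
There are therefore prime closed geodesics $c$ and $c'$ with
$$\operatorname{ind}(c^{m_c})=N+\nu,\qquad \operatorname{ind}\big((c')^{m_{c'}}\big)=N-\nu .$$
They are distinct because these two indices differ. By (4) and (6), $r_c=r_{c'}=\nu$. By Lemma 1(c), both are irrationally elliptic. ∎

**Remark.** The curvature assumption was used only in Lemma 1(a). The Theorem therefore remains true if $K\ge0$ is replaced by the assumption that no closed geodesic has index $0$.
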